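\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{assumption}[thm]{Assumption}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Lc}{\mathcal L}
\newcommand{\Rc}{\mathcal R}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\step}[1]{\par\medskip\noindent\emph{#1}}

\begin{document}
\title{Densities for BSDEs in infinite dimensions\\ via a frequency supermartingale}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study Markovian backward stochastic differential equations whose forward process is a stochastic evolution equation with additive noise and bounded measurable drift. The generator is Lipschitz in $(y,z)$, measurable in $(t,x)$, and independent of $x$ at $z=0$. For every non-constant measurable terminal condition and every intermediate time, we prove that $Z_t\ne0$ almost surely and that a scalar $Y_t$ has a density. More precisely, $Y_t$ falls in a set of Lebesgue measure $\varepsilon$ with probability $O(\exp(-c\sqrt{\log(1/\varepsilon)}))$. The constants do not depend on the dimension, and the rate is optimal. As a consequence, infinite-dimensional Kolmogorov equations with bounded measurable drift and potential have the unique continuation property from sets of positive measure. The proof shows that the parabolic frequency of the decoupling field, read along the forward trajectory with a shrinking horizon, is a supermartingale up to a small correction. We also prove that $Y_t$ has a density when the forward process solves the stochastic Allen--Cahn equation with space-time white noise.
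\end{abstract}

\noindent\textbf{Key words and phrases.} Backward stochastic differential equations; absolute continuity; unique continuation; parabolic frequency; infinite-dimensional Kolmogorov equations; small-ball estimates.

\medskip
\noindent\textbf{MSC2020 subject classifications.} Primary 60H10, 35B60; Secondary 60H15, 60H07, 35R15.

\section{Introduction}

Markovian backward stochastic differential equations represent the solutions of semilinear Kolmogorov equations, both in finite dimensions and on the state spaces of stochastic partial differential equations \cite{PP,FT}. Whether their marginals have densities depends on the size of the set where the gradient of such a solution vanishes.

\subsection{Problem and setting}
Consider the system
\begin{equation*}
\left\{\begin{aligned}
\mathrm dX_t&=\bigl(AX_t+b(t,X_t)\bigr)\dd t+\mathrm dW_t,\qquad X_0=x_0,\\
Y_t&=g(X_T)+\int_t^Tf(s,X_s,Y_s,Z_s)\dd s-\int_t^TZ_s\dd W_s ,
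\end{aligned}\right.
\end{equation*}
where $W$ is a cylindrical Wiener process and $A$ is a nonpositive diagonal operator. The stochastic heat equation with a reaction term is the basic example.

For a finite-dimensional forward diffusion and regular data, Bourguin and Schwarz \cite{BS} recently showed that $Y_t$ has a density whenever $g$ is non-constant and $f(t,x,y,0)$ does not depend on $x$. We ask whether this principle survives in infinitely many variables and for measurable data, and what its quantitative form is. The argument of \cite{BS} uses Lebesgue density points, local Sobolev inequalities and doubling on balls, and none of these is available here.

\subsection{Main results and proof strategy}
Theorem~\ref{thm:main} answers both questions when $b$ is bounded and measurable. If $g(X_T)$ is non-constant and $\sigma_t$ denotes the standard deviation of a scalar $Y_t$, then $\sigma_t>0$ and
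\begin{equation}\label{eq:intro}
\P(Y_t\in B)\le C\,\frac{\sigma_T}{\sigma_t}\exp\Bigl(-c\sqrt{\log(\sigma_T/|B|)}\Bigr)
\qquad\text{for Borel sets $B$ with }|B|<\sigma_T .
\end{equation}
The constants are independent of the dimension, of $A$ and of $g$. The small-ball probabilities of $Z_t$ obey the same bound, also for systems of BSDEs. The rate cannot be improved even for the one-dimensional heat equation. Theorem~\ref{thm:AC} gives the existence of a density for the Allen--Cahn drift, which is unbounded.

Write $Y_t=v(t,X_t)$. For a base point $(s,x)$ and a horizon $t>s$, consider the frequency
\[
N(s,x;t)=(t-s)\,\frac{\E[\,|\nabla v(t,X_t)|^2\mid X_s=x]}{\Var(v(t,X_t)\mid X_s=x)}\ \ge1 .
\]
It is close to $1$ only if $v(t,\cdot)$ is nearly affine at the scale $\sqrt{t-s}$. To study $Z_{t_0}$, we move the base point along the trajectory $(s,X_s)$ as $s\uparrow t_0$, and we shrink the horizon by keeping $t-s=\kappa(t_0-s)$, with $\kappa$ large.

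Moving the base point can increase $N$, while shrinking the horizon decreases it. We show that the second effect dominates as long as $N$ is below a small multiple of $\kappa$. The excess $N-1$ then decays at a rate of order $1/\kappa$ per logarithmic scale, so its sum over all scales is $O(\kappa^2)$ outside an event of probability $e^{-c\kappa}$. This sum controls $-\log|Z_{t_0}|$, which gives the square root in \eqref{eq:intro}.

\subsection{Comparison with the existing literature}
The density criteria in \cite{AKH,AB,MPR} rely on sign conditions. Unique continuation was used to prove non-degeneracy of $Z$ by Escauriaza, Schwarz and Xing \cite{ESX}, and to obtain densities in \cite{BS}. These two works are finite-dimensional and qualitative, and they differentiate the equation. They allow a state-dependent diffusion matrix, which we do not. Our results therefore do not contain theirs in that respect.

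The parabolic frequency is due to Poon \cite{Poon}. It was localized in \cite{EFV} and adapted to the finite-dimensional Ornstein--Uhlenbeck operator by Sun and Wang \cite{SW}. Lowering the frequency by passing to smaller scales is the method of Logunov and Malinnikova \cite{LM}; see also \cite{HJ}. Closest to our computations is the work of Wang and Zhang \cite{WZ} on heat equations with bounded potentials. For the uncentred frequency, they prove the analogues of our bounds on $\partial_tN$ and $\nabla_xN$ in \eqref{eq:dt} and \eqref{eq:dx}. They then average over base points and apply Hermite eigenfunction estimates whose constants depend on the dimension. The new ingredients here are the second-order inequality \eqref{eq:LN} and its use along the trajectory.

Dimension-free anti-concentration is classical for polynomials \cite{CW}, and Eldan and Lee \cite{EL} used stochastic calculus to obtain it for the upper tail of the Ornstein--Uhlenbeck semigroup. Our passage from $Z_t$ to the law of $Y_t$ follows Fournier and Printems \cite{FP}. Kolmogorov equations on Hilbert spaces with bounded measurable drift have a well developed regularity theory \cite{DFPR}, but we know of no earlier unique continuation theorem for them.

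\subsection{Organization of the paper}
Section~\ref{sec:frame} states the results. Section~\ref{sec:reg} develops the Hermite expansion of the decoupling field, and Section~\ref{sec:rig} constructs the supermartingale. Theorem~\ref{thm:main} and its optimality are proved in Section~\ref{sec:proof}, and Theorem~\ref{thm:AC} in Section~\ref{sec:AC}. Section~\ref{sec:appl} gives applications to unique continuation and to stochastic control.

\section{Framework, assumptions, and main theorems}\label{sec:frame}

\subsection{The Markovian framework}
Let $I$ be a finite or countable set, and let $W=(W^k)_{k\in I}$ be independent Brownian motions with augmented filtration $(\mathcal F_t)$. We write $\E_t$ for conditional expectation. Given $x_0\in\R^I$ and arbitrary numbers $\lambda_k\ge0$, let
\begin{equation}\label{eq:OU}
\mathrm dX^k_t=-\lambda_kX^k_t\dd t+\mathrm dW^k_t,\qquad X_0=x_0 .
\end{equation}
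A bounded drift is added in Remark~\ref{rem:drift}. Given $X_s=x$, the law of $X_t$ is
\[
\nu^{s,x}_t=\bigotimes_{k\in I}\mathcal N\bigl(e^{-\lambda_kr}x_k,\,q_k(r)\bigr),\qquad r=t-s,\qquad q_k(r)=\int_0^re^{-2\lambda_k\rho}\dd\rho .
\]
We write $\nabla=(\partial_k)_{k\in I}$. The space $W^{1,2}(\nu^{s,x}_t)$ is the closure of the polynomials for the norm $\|\varphi\|_2+\|\nabla\varphi\|_2$. Let $\mathbb H$ be the space of $n\times I$ matrices with finite Hilbert--Schmidt norm $|\cdot|$. The backward equation, with $Y_t\in\R^n$ and $Z_t\in\mathbb H$, is
\begin{equation}\label{eq:BSDE}
Y_t=g(X_T)+\int_t^Tf(s,X_s,Y_s,Z_s)\dd s-\int_t^TZ_s\dd W_s .
\end{equation}

\subsection{Assumptions}
\begin{assumption}\label{ass}
The functions $g$ and $f$ are Borel measurable, and the following hold.
\begin{itemize}
\item[(A1)] $\E|g(X_T)|^2<\infty$.
\item[(A2)] $|f(t,x,y,z)-f(t,x,y',z')|\le L(|y-y'|+|z-z'|)$.
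\item[(A3)] $f(t,x,y,0)=f_0(t,y)$ does not depend on $x$, and $f_0(\cdot,0)$ is bounded.
\end{itemize}
\end{assumption}

Condition (A3) is the structural condition of \cite{BS}, where an example shows that it cannot be dropped. Equation \eqref{eq:BSDE} has a unique square-integrable solution \cite{PP,FT}. We will see that $Y_t=v(t,X_t)$, with $v(t,\cdot)\in W^{1,2}(\nu_t^{0,x_0})$ for every $t\in(0,T)$, and that $\nabla v(t,X_t)$ is a version of $Z$. We always use this version, so that $Z_t$ is defined almost surely at each fixed time. Put
\[
\sigma_t^2=\Var Y_t=\E|Y_t-\E Y_t|^2 .
\]

\subsection{Main theorems and remarks}
\begin{thm}\label{thm:main}
Let Assumption~\ref{ass} hold, suppose that $g(X_T)$ is not almost surely constant, and let $t\in(0,T)$. Then $\sigma_t>0$. There are $c,C>0$, depending only on $L,t,T,n$, such that the following hold for every $\varepsilon\in(0,1)$, with
\[
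\omega(\varepsilon)=C\,\frac{\sigma_T}{\sigma_t}\exp\Bigl(-c\sqrt{\log(1/\varepsilon)}\Bigr).
\]
\begin{itemize}
\item[(a)] $\P(|Z_t|<\varepsilon\sigma_T)\le\omega(\varepsilon)$.
\item[(b)] $\P(Y_t\in B^n)\le\omega(\varepsilon)$ for every Borel set $B\subset\R$ with $|B|\le\varepsilon\sigma_T$.
\end{itemize}
In particular, $Z_t\ne0$ almost surely, and $Y_t$ has a density if $n=1$.
\end{thm}

For $n>1$, part (b) shows that the law of $Y_t$ charges no set of zero length. More cannot be expected, since the components of $Y$ may coincide.

\begin{rem}[Bounded measurable drift]\label{rem:drift}
Let $b\colon[0,T]\times\R^I\to\ell^2(I)$ be bounded and Borel, and let $\Q$ be the Girsanov measure under which $\widetilde W=W-\int b(t,X_t)\dd t$ is a Wiener process. Under $\Q$, the process $X$ is the weak solution of \eqref{eq:OU} with the added drift $b$. Suppose $g(X_T)\in L^p(\Q)$ for some $p>2$. By H\"older's inequality and the $L^p$ estimates of \cite{BDHPS}, the BSDE driven by $\widetilde W$ with generator $f$ has the same solution as \eqref{eq:BSDE} with generator $f+zb$. This generator satisfies (A2) and (A3), and $\Q(\cdot)\le C\,\P(\cdot)^{1/2}$. Hence (a) and (b) hold under $\Q$. The constants now also depend on $\sup|b|$, and $\sigma_t,\sigma_T$ are computed under $\P$.
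\end{rem}

Our second theorem concerns the equation
\begin{equation}\label{eq:AC}
\mathrm dX_t=\bigl(\partial_\xi^2X_t+\phi(X_t)\bigr)\dd t+\mathrm dW_t,\qquad\phi(u)=\varkappa u-u^3,\quad\varkappa\in\R,
\end{equation}
on $(0,1)$, with Dirichlet boundary conditions and space-time white noise. Its state space is $E=C_0([0,1])$, which we embed in $\R^{\mathbb N}$ by the sine basis.

\begin{thm}\label{thm:AC}
Let $X$ solve \eqref{eq:AC} with $X_0=x_0\in E$. Let $n=1$, let $g$ be bounded and Borel, and let $f$ satisfy \textup{(A2)} and \textup{(A3)}. If $g(X_T)$ is not almost surely constant, then for every $t\in(0,T)$ we have $Z_t=\nabla v(t,X_t)\neq0$ almost surely, and $Y_t$ has a density.
\end{thm}

\section{Regularity of the decoupling field}\label{sec:reg}

\subsection{Hermite expansion}
Fix a base point $(s,x)$, start \eqref{eq:OU} from $X_s=x$, and put $r=t-s$. Let $(e_\alpha(t,\cdot))$ be the orthonormal Hermite basis of $L^2(\nu^{s,x}_t)$. It is indexed by finitely supported multi-indices $\alpha$, and $1_k$ denotes the $k$-th unit multi-index. We use two standard facts:
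\begin{equation}\label{eq:herm}
\partial_ke_\alpha=\sqrt{\alpha_k/q_k(r)}\;e_{\alpha-1_k},\qquad
\beta_\alpha(r)\,e_\alpha(t,X_t)\ \text{ is a martingale in $t$},
\end{equation}
where $\beta_\alpha(r)=\prod_k(e^{2\lambda_kr}q_k(r))^{\alpha_k/2}$. Set
\[
\mu_\alpha(r)=\frac{2r\beta_\alpha'(r)}{\beta_\alpha(r)}=\sum_k\frac{\alpha_kr}{q_k(r)}=\sum_k\alpha_k\,\psi(2\lambda_kr),\qquad\psi(u)=\frac u{1-e^{-u}} .
\]
We have $\psi\ge1$, $u\psi'=\psi-\psi^2e^{-u}$ and $\psi^2e^{-u}=\bigl(\frac{u/2}{\sinh(u/2)}\bigr)^2\le1$. Therefore
\begin{equation}\label{eq:mu}
0\le\mu_\alpha-|\alpha|\le r\mu_\alpha'\le\mu_\alpha .
\end{equation}

We first treat \eqref{eq:BSDE} with a given driver $F(t,X_t)$. By the Markov property its solution is $Y_t=v(t,X_t)$. Let $a_\alpha(t)$ and $F_\alpha(t)$ be the Hermite coefficients of $v(t,\cdot)$ and $F(t,\cdot)$, and put
\begin{gather*}
H=\sum_{\alpha\ne0}|a_\alpha|^2=\Var v(t,X_t),\qquad
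\Phi^2=\sum_{\alpha\ne0}|F_\alpha|^2=\Var F(t,X_t),\\
D=\sum_{\alpha\neq0}\mu_\alpha|a_\alpha|^2=r\,\E|\nabla v(t,X_t)|^2 .
\end{gather*}

\begin{lem}[Linear equation]\label{lem:lin}
Suppose $M=\E|g(X_T)|^2+\E\int_s^T|F(t,X_t)|^2\dd t<\infty$. Then
\begin{equation}\label{eq:ode}
r\,\partial_ta_\alpha=\tfrac12\mu_\alpha a_\alpha-rF_\alpha .
\end{equation}
For every $t\in(s,T)$ we have $D(t)\le C_{s,t,T}M$. The functions $H$ and $D$ are locally absolutely continuous on $(s,T)$ and can be differentiated term by term, and $H$ is continuous at $T$. Finally, $Z_t=\nabla v(t,X_t)$ for almost every $t$.
\end{lem}

\begin{proof}
Test $Y_t=\E_t[g(X_T)+\int_t^TF(\rho,X_\rho)\dd\rho]$ against $e_\alpha(t,X_t)$. By \eqref{eq:herm},
\[
\frac{a_\alpha(t)}{\beta_\alpha(t-s)}=\frac{a_\alpha(T)}{\beta_\alpha(T-s)}+\int_t^T\frac{F_\alpha(\rho)}{\beta_\alpha(\rho-s)}\dd\rho ,
\]
which is \eqref{eq:ode}. Thus $r\partial_t|a_\alpha|^2=\mu_\alpha|a_\alpha|^2-2r\langle a_\alpha,F_\alpha\rangle$. Summing and integrating gives $\int_s^TD\,r^{-1}\dd t\le CM$. By \eqref{eq:mu} and Young's inequality,
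\begin{equation}\label{eq:mode}
\tfrac12\mu_\alpha^2|a_\alpha|^2-2r^2|F_\alpha|^2\le r\,\partial_t\bigl(\mu_\alpha|a_\alpha|^2\bigr)\le3\mu_\alpha^2|a_\alpha|^2+r^2|F_\alpha|^2 .
\end{equation}
For $t<t'<T$, the lower bound yields
\[
D(t)+\int_t^{t'}\frac1{2(\rho-s)}\sum_\alpha\mu_\alpha^2|a_\alpha|^2\dd\rho\le D(t')+CM .
\]
Averaging over $t'$ gives the bound on $D(t)$, and \eqref{eq:mode} then justifies termwise differentiation. The function $H$ is continuous because $Y$ is continuous in $L^2$.

Both $Z$ and $\nabla v(\cdot,X)$ depend linearly and continuously on $(g,F)$, as elements of $L^2(\mathrm dt\otimes\P)$. By It\^o's formula they agree when $g$ and $F$ have finite Hermite expansions with $F_\alpha\in C_c(s,T)$. Such data are dense.
\end{proof}

Start the Picard iteration for \eqref{eq:BSDE} from zero. By Lemma~\ref{lem:lin}, each iterate is a function of $(t,X_t)$, and hence so is the solution. The lemma therefore applies to \eqref{eq:BSDE} with $F=f(t,x,v,\nabla v)$. This argument does not use the structure of $f$ at $z=0$.

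\subsection{The frequency and backward uniqueness}
Where $H>0$, the numbers $\pi_\alpha=|a_\alpha|^2/H$, $\alpha\ne0$, form a probability distribution. Define
\[
N=\frac DH=\sum\mu_\alpha\pi_\alpha,\quad
V=\sum(\mu_\alpha-N)^2\pi_\alpha,\quad
U=\sum(\mu_\alpha-|\alpha|)\pi_\alpha,\quad
S=\sum_{|\alpha|\ge2}\pi_\alpha .
\]
Then $N\ge1$ and $U\ge0$. Splitting the sum for $N-1$ according to $|\alpha|=1$ or $|\alpha|\ge2$, we get
\begin{equation}\label{eq:key}
N-1\le U+\sum_{|\alpha|\ge2}(\mu_\alpha-N)\pi_\alpha+NS\le U+\sqrt{VS}+NS\le U+\tfrac12V+\tfrac32NS .
\end{equation}
By \eqref{eq:ode}, we have $r\partial_tH=D-2r\sum_{\alpha\neq0}\langle a_\alpha,F_\alpha\rangle$ and
\[
r\partial_tN=V+\sum r\mu_\alpha'\pi_\alpha-\frac{2r}H\sum_{\alpha\ne0}(\mu_\alpha-N)\langle a_\alpha,F_\alpha\rangle .
\]
With \eqref{eq:mu} and the Cauchy--Schwarz inequality, this gives
\begin{equation}\label{eq:dtgen}
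|r\partial_t\log H-N|\le\frac{2r\Phi}{\sqrt H},\qquad r\partial_tN\ge\frac V2+U-\frac{2r^2\Phi^2}H .
\end{equation}
Under Assumption~\ref{ass}, $|F-f_0(t,a_0)|\le L(|v-a_0|+|\nabla v|)$. Since $H\le D$, it follows that $\Phi^2\le KD/r$ with $K=1+2L^2(1+T)$. Hence
\begin{equation}\label{eq:dt}
|r\partial_t\log H-N|\le2\sqrt{KrN},\qquad r\partial_tN\ge\tfrac12V+U-2KrN .
\end{equation}

\begin{lem}[Backward uniqueness]\label{lem:bu}
Let Assumption~\ref{ass} hold at the base point $(s,x)$, and suppose $H(T)>0$. Then $H>0$ on $(s,T]$. With $C_1=2e^{2KT}$, we have $H(t)\le C_1H(t')$ for $t\le t'\le T$. For $s<t\le t_1<T$,
\begin{equation}\label{eq:three}
N(t)\le\frac{C_1}{\log(T/t_1)}\log\frac{C_1H(T)}{H(t_1)},\qquad
H(t)\ge\frac{H(t_1)}{C_1}\Bigl(\frac{t-s}{t_1-s}\Bigr)^{C_1N(t_1)} .
\end{equation}
\end{lem}

\begin{proof}
On an interval where $H>0$, \eqref{eq:dt} shows that $e^{2Kt}N$ is nondecreasing and that
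\[
\tfrac12N-2Kr\le r\partial_t\log H\le2N+Kr .
\]
The upper bound gives the second inequality in \eqref{eq:three} on such an interval. Since $H>0$ near $T$, it follows that $H$ cannot vanish on $(s,T]$. The lower bound gives $H(t)\le C_1H(t')$. Integrating it over $[t_1,T]$ and using $(T-s)/(t_1-s)\ge T/t_1$ gives the first inequality in \eqref{eq:three}.
\end{proof}

\subsection{Approximation by smooth data}
Call the data \emph{smooth} if $I$ is finite and $f=f_0(t,y)+\gamma(t,x)z$, where $\gamma(t,x)\colon\mathbb H\to\R^n$ is linear and $g,f_0,\gamma\in C_b^\infty$. The usual bootstrap in Duhamel's formula then shows that $v$ is smooth on $[0,T]\times\R^I$, with derivatives of polynomial growth. The same function $v$ serves for every base point.

\begin{lem}\label{lem:approx}
Under Assumption~\ref{ass}, there are smooth data $(g^j,f^j)$, involving finitely many coordinates and satisfying \textup{(A2)} with constant $2L$, such that $Y^j_t\to Y_t$ for $t\le T$ and $Z^j_t\to Z_t$ for $0<t<T$, in $L^2(\P)$.
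\end{lem}

\begin{proof}
Define $\gamma(t,x)z=(F-f_0(t,v))\langle\nabla v,z\rangle/|\nabla v|^2$, with $\gamma=0$ where $\nabla v=0$. The Hilbert--Schmidt norm of $\gamma$ is at most $L$, and $(Y,Z)$ solves \eqref{eq:BSDE} with generator $f_0+\gamma z$.

Approximate $g$ in $L^2(\nu_T^{0,x_0})$ and $\gamma$ in $L^2(\mathrm dt\,\nu_t^{0,x_0})$ by $C_b^\infty$ functions involving finitely many coordinates of $x$ and columns of $z$. A smooth radial cutoff ensures $|\gamma^j|\le2L$. Approximate $f_0$ by projecting $y$ onto a large ball and mollifying in $(t,y)$. By dominated convergence, the new generators converge to the old one in $L^2(\mathrm dt\otimes\P)$ along $(X,Y,Z)$. The standard stability estimate gives convergence of $Y^j$, and of the drivers $F^j$ in $L^2(\mathrm dt\otimes\P)$. Lemma~\ref{lem:lin}, applied to $Y^j-Y$, gives convergence of $Z^j_t$ at each fixed time.
\end{proof}

\section{Rigidity along trajectories}\label{sec:rig}

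In this section the data are smooth and $g$ is non-constant. By Lemma~\ref{lem:bu}, $H=H(s,x;t)$ is positive for all $s<t\le T$ and all $x$. The functions $H$ and $N$ are smooth, and \eqref{eq:dt} holds everywhere by continuity. Fix $t_0\in(0,T)$ and put $t_1=(t_0+T)/2$. The constants $c,C$ depend only on $L,t_0,T$.

\subsection{Dependence on the base point}
Let $\Lc=\partial_s+\sum_k(\frac12\partial_{x_k}^2-\lambda_kx_k\partial_{x_k})$, acting at a fixed horizon $t$.

\begin{lem}\label{lem:base}
We have $-(1-S)H\le r\Lc H\le0$, and
\begin{gather}
r|\nabla_x\log H|^2\le8(N-1),\qquad r|\nabla_xN|^2\le8V(N-1),\label{eq:dx}\\
r\Lc\log H\ge-1-4(N-1),\label{eq:LH}\\
r\Lc N\le-NS+8(N-1)\sqrt V .\label{eq:LN}
\end{gather}
\end{lem}

\begin{proof}
Let $b^k_\alpha$ be the Hermite coefficients of $\partial_kv(t,\cdot)$. By \eqref{eq:herm}, and since $\mu\le2(\mu-1)$ for $\mu\ge2$,
\[
r\sum_k\sum_{\alpha\ne0}|b_\alpha^k|^2=\sum_{|\alpha|\ge2}\mu_\alpha|a_\alpha|^2\le2(N-1)H .
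\]
Since $\partial_{x_k}\E\varphi(X_t)=e^{-\lambda_kr}\E\,\partial_k\varphi(X_t)$, we have
\[
\partial_{x_k}H=2e^{-\lambda_kr}\sum_{\alpha\ne0}\langle a_\alpha,b_\alpha^k\rangle,\qquad
\partial_{x_k}D=2e^{-\lambda_kr}\sum_{\alpha\ne0}\mu_\alpha\langle a_\alpha,b_\alpha^k\rangle .
\]
Thus $\partial_{x_k}N=2H^{-1}e^{-\lambda_kr}\sum_{\alpha\ne0}(\mu_\alpha-N)\langle a_\alpha,b^k_\alpha\rangle$, and \eqref{eq:dx} follows from the Cauchy--Schwarz inequality.

The operator $\Lc$ annihilates every function of the form $\E[\varphi(X_t)\mid X_s=x]$. Hence $r\Lc D=-D$, and
\[
-r\Lc H=r\,|\nabla_x\E v(t,X_t)|^2=\sum_k\frac{re^{-2\lambda_kr}}{q_k(r)}|a_{1_k}|^2\le(1-S)H .
\]
Together with \eqref{eq:dx}, this gives \eqref{eq:LH}. Applying $\Lc$ to $D=NH$ gives
\[
r\Lc N=-N-N\,\frac{r\Lc H}H-r\,\nabla_xN\cdot\nabla_x\log H ,
\]
and \eqref{eq:LN} follows.
\end{proof}

\subsection{A fixed horizon}
From now on $X$ starts at $(0,x_0)$. For $s\le t_0$, put
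\[
h_s=H(s,X_s;t_1),\qquad\tilde h_s=H(s,X_s;T)+\sigma_T^2,\qquad\Gamma_s=\log(C_1\tilde h_s/h_s).
\]
By Lemma~\ref{lem:bu}, $\Gamma_s\ge0$ and
\begin{equation}\label{eq:Gamma}
h_s\ge\sigma_T^2e^{-\Gamma_s},\qquad N(s,X_s;t)\le C\,\Gamma_s\quad\text{for }s<t\le t_1 .
\end{equation}

\begin{lem}\label{lem:fixed}
For every $s\le t_0$, we have $\E e^{c\Gamma_s}\le C\sigma_T/\sigma_{t_0}$.
\end{lem}

\begin{proof}
Here $r=t_1-s\ge t_1-t_0$. By \eqref{eq:dx}, \eqref{eq:LH} and \eqref{eq:Gamma}, there is $C_2$ such that
\[
-\Lc\log h\le C_2\Gamma,\qquad|\nabla_x\log h|^2\le C_2\Gamma .
\]
Put $p=|\nabla_x\log\tilde h|^2$. Since $\Lc\tilde h\le0$, we have $\Lc\log\tilde h\le-p/2$. So $\Gamma$ has drift at most $C_2\Gamma-p/2$, and its quadratic variation grows at rate at most $2C_2\Gamma+2p$. With $\theta_s=\frac12e^{-2C_2s}$, the drift of $e^{\theta\Gamma}$ is at most
\[
e^{\theta\Gamma}\bigl[-2C_2\theta\Gamma+\theta(C_2\Gamma-p/2)+\theta^2(C_2\Gamma+p)\bigr]\le0 .
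\]
Hence $\E e^{\theta_s\Gamma_s}\le e^{\Gamma_0/2}$. Finally, $e^{\Gamma_0}=2C_1\sigma_T^2/\sigma_{t_1}^2\le2C_1^2\sigma_T^2/\sigma_{t_0}^2$.
\end{proof}

\subsection{The frequency supermartingale}
\begin{prop}\label{prop:super}
There is $\kappa_0=\kappa_0(L,t_0,T)$ such that, for $\kappa\ge\kappa_0$,
\[
\P\bigl(|Z_{t_0}|^2<e^{-\kappa^2}\sigma_T^2\bigr)\le C\,\frac{\sigma_T}{\sigma_{t_0}}\,e^{-c\kappa}.
\]
\end{prop}

\begin{proof}
Put $\delta=2^{-11}$, $r_0=1/(K\kappa)$ and $s_0=t_0-r_0/\kappa$. For $s\in[s_0,t_0)$, set
\[
r(s)=\kappa(t_0-s),\qquad t(s)=s+r(s),\qquad\mathrm d\tau=\frac{\mathrm ds}{t_0-s},\quad\tau(s_0)=0 .
\]
Then $r=r_0e^{-\tau}$. For large $\kappa$ we have $s_0>0$ and $t(s_0)\le t_1$. For a smooth function $\varphi(s,x;t)$, write $\varphi_s=\varphi(s,X_s;t(s))$. Since $t'(s)=1-\kappa$, It\^o's formula shows that, per unit of $\tau$, the drift and the quadratic variation of $\varphi_s$ are
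\begin{equation}\label{eq:ito}
\frac1\kappa\,r\Lc\varphi-\Bigl(1-\frac1\kappa\Bigr)r\partial_t\varphi
\qquad\text{and}\qquad\frac r\kappa|\nabla_x\varphi|^2 .
\end{equation}

\step{Step 1: The starting point.}
By Lemma~\ref{lem:fixed}, for fixed $\eta>0$, the event $\Omega_0=\{\Gamma_{s_0}\le\eta\kappa\}$ has probability at least $1-C(\sigma_T/\sigma_{t_0})e^{-c\eta\kappa}$. Using \eqref{eq:Gamma}, choose $\eta$ so that $N(s_0,X_{s_0};t)\le\delta\kappa/2$ on $\Omega_0$ for all $t\le t_1$. By \eqref{eq:three}, on $\Omega_0$ and for large $\kappa$,
\begin{equation}\label{eq:start}
N_{s_0}\le\frac{\delta\kappa}2,\qquad
\frac{H_{s_0}}{r_0}\ge\frac{\sigma_T^2e^{-\eta\kappa}}{C_1}\Bigl(\frac{r_0}T\Bigr)^{C_1\kappa}\ge\sigma_T^2e^{-\kappa^2/2}.
\end{equation}

\step{Step 2: Decay of the frequency.}
Define
\[
J_s=N_s+\frac1{2\kappa}\int_{s_0}^s(N-1)\dd\tau,\qquad\vartheta=\inf\{s\in[s_0,t_0):J_s\ge\delta\kappa\}\wedge t_0 .
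\]
By \eqref{eq:ito}, \eqref{eq:LN} and \eqref{eq:dt}, the drift of $N_s$ is at most
\begin{multline*}
-\frac{NS}\kappa+\frac{8(N-1)\sqrt V}\kappa-\frac V4-\frac U2+2KrN\\
\le-\Bigl(\frac{NS}\kappa+\frac V{16}+\frac U2\Bigr)+\frac{256(N-1)^2}{\kappa^2}-\frac V8+2KrN .
\end{multline*}
For $\kappa\ge6$, \eqref{eq:key} shows that the bracket is at least $2(N-1)/(3\kappa)$. Before $\vartheta$ we have $N\le\delta\kappa$, so the next term is at most $(N-1)/(8\kappa)$. Hence, before $\vartheta$, the drift of $J$ is at most $-V/8+2\delta K\kappa r$. By \eqref{eq:dx}, its quadratic variation grows at rate at most $8\delta V\le V/4$. Therefore
\[
\exp\Bigl(J_s-2\delta K\kappa\int_{s_0}^sr\dd\tau\Bigr),
\]
stopped at $\vartheta$, is a supermartingale. Since $K\kappa\int r\dd\tau\le1$, we obtain
\begin{equation}\label{eq:exit}
\P(\vartheta<t_0\mid\mathcal F_{s_0})\le e^{1-\delta\kappa/2}\qquad\text{on }\Omega_0 .
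\end{equation}
The definition of $\vartheta$ also gives $\int_{s_0}^\vartheta(N-1)\dd\tau\le2\delta\kappa^2$.

\step{Step 3: Lower bound for the gradient.}
Let $\ell_s=\log(H_s/r(s))$. By \eqref{eq:ito}, \eqref{eq:LH} and \eqref{eq:dt}, its drift is at least
\[
1-\frac{1+4(N-1)}\kappa-\Bigl(1-\frac1\kappa\Bigr)\bigl(N+2\sqrt{KrN}\bigr)\ge-2(N-1)-2\sqrt{KrN}.
\]
Up to time $\vartheta$, the integral of the right-hand side is at least $-4\delta\kappa^2-4\sqrt\delta$. By \eqref{eq:dx}, the martingale part of $\ell$ has quadratic variation at most $16\delta\kappa\le\kappa$ up to $\vartheta$. It therefore reaches $-\kappa$ before $\vartheta$ with probability at most $e^{-\kappa/2}$.

Combine this with \eqref{eq:start} and \eqref{eq:exit}. Outside an event of probability $C(\sigma_T/\sigma_{t_0})e^{-c\kappa}$,
\[
\sigma_T^2e^{-\kappa^2}\le\frac{H_s}{r(s)}\le\frac{D_s}{r(s)}=\int|\nabla v(t(s),\cdot)|^2\dd\nu_{t(s)}^{s,X_s}\qquad\text{for all }s\in[s_0,t_0).
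\]
As $s\uparrow t_0$, the last integral converges to $|\nabla v(t_0,X_{t_0})|^2$.
\end{proof}

\section{Proof of the main density theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemma~\ref{lem:bu} gives $\sigma_t>0$ and $\sigma_T/\sigma_t\ge C_1^{-1/2}$. After enlarging $C$, it therefore suffices to treat small $\varepsilon$. Rescaling $Y$ and $Z$ does not change $L$, so we may assume $\sigma_T=1$.

\step{Step 1: Proof of (a).}
For smooth data, apply Proposition~\ref{prop:super} with $\varepsilon=e^{-\kappa^2/2}$. Its constants do not depend on $I$ or on the $\lambda_k$. The general case follows from Lemma~\ref{lem:approx}, because the inequality defining the event is strict.

\step{Step 2: A higher Sobolev bound.}
Use the base point $(0,x_0)$ and put $t_1=(t+T)/2$. By \eqref{eq:three}, on $[t,t_1]$ we have $D\le CH\log(C_1/H)\le C$, and hence $\Phi\le C$. Since $\mu_\alpha$ is nondecreasing, \eqref{eq:ode} gives, with $\mu=\mu_\alpha(t)$,
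\[
|a_\alpha(t)|\le(t/t_1)^{\mu/2}|a_\alpha(t_1)|+\int_t^{t_1}(t/\rho)^{\mu/2}|F_\alpha(\rho)|\dd\rho .
\]
We have $\mu^{7/8}(t/\rho)^{\mu/2}\le C(\log(\rho/t))^{-7/8}$, which is integrable in $\rho$. Minkowski's inequality yields
\begin{equation}\label{eq:sob}
\sum_{\alpha\neq0}m_\alpha^{7/4}|a_\alpha(t)|^2\le C,\qquad m_\alpha=\frac{\mu_\alpha(t)}t=\sum_k\frac{\alpha_k}{q_k(t)} .
\end{equation}

\step{Step 3: Conditional Gaussian approximation.}
In this step and the next, $Y$ denotes one component of the solution and $Z$ the corresponding row. For $h\in(0,t)$, put
\[
\zeta^k=\sqrt{q_k(h)/h}\;\E_{t-h}Z^k_t,\qquad\Delta=\E|Z_t|^2-\E|\zeta|^2 .
\]
Since $q_k(h)\le h$, we have $\E\langle Z_t,\zeta\rangle\ge\E|\zeta|^2$, and so $\E|Z_t-\zeta|^2\le\Delta$. The Hermite expansion at the base point $(t-h,X_{t-h})$ gives
\[
Y_t=\E_{t-h}Y_t+G+R .
\]
Here $G$ is the first-order term, which is conditionally centred Gaussian with variance $h|\zeta|^2$. The inequality $H\le D$ at that base point gives $\E R^2\le h\Delta$.

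Put $p_k=1-q_k(h)/q_k(t)$. Then $\prod_kp_k^{\alpha_k}=\beta_\alpha(t-h)^2/\beta_\alpha(t)^2$, so \eqref{eq:herm} gives
\[
\Delta=\sum_\alpha|a_\alpha(t)|^2\sum_k\frac{\alpha_k}{q_k(t)}\Bigl(1-\frac{q_k(h)}h\,p^{\alpha-1_k}\Bigr).
\]
If $\alpha_k\ge1$, then $p^{\alpha-1_k}\ge1-hm_\alpha$. Also $q_k(h)/h\ge1-\lambda_kh\ge1-hm_\alpha$, because $1/q_k(t)\ge2\lambda_k$. The bracket is thus at most $\min(1,2hm_\alpha)$, and \eqref{eq:sob} yields $\Delta\le Ch^{3/4}$.

\step{Step 4: Proof of (b).}
For $\eta\in(0,1)$, let $\chi$ be $1/\eta$-Lipschitz with values in $[0,1]$, equal to $0$ on $[0,\eta]$ and to $1$ on $[2\eta,\infty)$. By Step~3,
\[
\bigl|\E\bigl[e^{i\theta Y_t}\chi(|Z_t|)\bigr]\bigr|\le C\eta^{-1}h^{3/8}+C|\theta|h^{7/8}+e^{-\theta^2h\eta^2/2}.
\]
For large $|\theta|$, take $h=|\theta|^{-7/4}$. The right-hand side is then at most $C\eta^{-6}|\theta|^{-17/32}$, which is square integrable at infinity. By Plancherel's theorem,
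\[
\P(Y_t\in B,\ |Z_t|\ge2\eta)\le C\eta^{-6}|B|^{1/2}.
\]
Summing over the $n$ components gives, for the full solution,
\[
\P(Y_t\in B^n)\le\P\bigl(|Z_t|<2\eta\sqrt n\bigr)+Cn\eta^{-6}\varepsilon^{1/2}.
\]
Take $\eta=\varepsilon^{1/24}$ and apply (a).
\end{proof}

\begin{prop}[Optimality]\label{prop:sharp}
Let $X$ be a real Brownian motion started at $0$, let $f=0$ and let $0<t<T$. There are a non-constant $g$ satisfying \textup{(A1)}, a constant $C$ and a sequence $\varepsilon_j\to0$ such that
\[
\P(|Y_t|+|Z_t|\le\varepsilon_j)\ge\exp\Bigl(-C\sqrt{\log(1/\varepsilon_j)}\Bigr).
\]
In particular, the density of $Y_t$ belongs to no $L^p$ with $p>1$.
\end{prop}

\begin{proof}
For small $\delta>0$, put $n_j=\lfloor\delta4^j\rfloor$ and $\varphi(z)=\prod_{j\ge1}(1-z^4/16^j)^{n_j}$. This function is entire, and
\[
\log|\varphi(z)|\le\delta\sum_j4^j\log(1+|z|^4/16^j)\le C\delta|z|^2
\]
with an absolute constant. Let $g(x)=\E\varphi(x+i\sqrt{T-t}\,G)$, where $G$ is standard Gaussian. Then $g$ is real, and it satisfies (A1) if $\delta$ is small. The mean value property of $\varphi$ gives $v(t,\cdot)=\varphi$.

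By the Schwarz lemma, $|\varphi(z)|\le e^{Cn_j}|z-2^j|^{n_j}$ for $|z-2^j|\le1$ and large $j$. With Cauchy's estimate, this gives $|\varphi|+|\varphi'|\le\varepsilon_j:=e^{-n_j^2/2}$ on the interval $|x-2^j|\le e^{-n_j}$. The variable $X_t$ lies in this interval with probability at least $e^{-Cn_j}$.
\end{proof}

\section{The stochastic Allen--Cahn equation}\label{sec:AC}

For an unbounded drift, \eqref{eq:dt} is no longer available. We replace it by a dichotomy at small scales, and we obtain backward uniqueness from reversibility.

Let $\Q^{s,x}$ be the law of \eqref{eq:AC} started at $(s,x)$. Let $\P^{s,x}$ be the law of the linear equation, which is \eqref{eq:OU} with $\lambda_k=\pi^2k^2$. We use the following standard facts \cite{DZ}. Both equations are well posed and Markov in $E$. The laws $\Q^{s,x}$ and $\P^{s,x}$ are equivalent on $[s,T]$. Equation \eqref{eq:AC} is reversible for the probability measure
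\[
\mathsf m(\mathrm dx)\propto\exp\Bigl(\int_0^1\bigl(\varkappa x^2-\tfrac12x^4\bigr)\dd\xi\Bigr)\,\mathcal N\bigl(0,(-2\partial_\xi^2)^{-1}\bigr)(\mathrm dx),
\]
and every $\nu^{s,x}_t$ with $t>s$ is equivalent to $\mathsf m$.

\subsection{The decoupling field}
Solve the BSDE with $X_0\sim\mathsf m$. The process $Y$ is bounded. Moreover $Y_t=v(t,X_t)$ and $Z_t=w(t,X_t)$ for Borel functions $v,w$, because the Picard iteration preserves this form. For $Y$, this is the Markov property. For $Z$, let $M$ be the martingale part of an iterate. Then $Z^k$ is the $L^2(\mathrm dt\otimes\P)$ limit of $h^{-1}\E_t[(M_{t+h}-M_t)(W^k_{t+h}-W^k_t)]$, and this is a function of $(t,X_t)$.

By equivalence of laws, the same pair $(v,w)$ solves the BSDE on $(s,T]$ under every $\Q^{s,x}$. Under $\P^{s,x}$, it solves the BSDE driven by the noise of the linear equation, with driver
\[
F(t,x)=f(t,x,v,w)+\langle\phi(x),w\rangle_{L^2}.
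\]
Put $\Psi(x)=1+\|x\|_{L^6}^6$. Since $v$ is bounded, $|vF|\le\frac14|w|^2+C\Psi$. It\^o's formula for $Y^2$, with localization, then bounds the $L^2(\P^{s,x})$ norm of $\int_s^T|w(t,X_t)|^2\dd t$, uniformly for bounded $\|x\|_\infty$. All moments of $\sup_t\Psi(X_t)$ are bounded in the same sense.

Consequently Lemma~\ref{lem:lin} and \eqref{eq:dtgen} apply at every base point, and $w=\nabla v$. The gradient does not depend on the base point, since it consists of the derivatives along almost every coordinate line. In this section, $H$, $D$, $N$ and $\Phi$ are computed under $\P^{s,x}$ and written as functions of $r=t-s$.

\begin{lem}[Backward uniqueness]\label{lem:ACbu}
If $v(t_0,\cdot)$ is $\mathsf m$-a.e.\ constant for some $t_0\in(0,T)$, then so is $g$.
\end{lem}

\begin{proof}
The transition semigroup of \eqref{eq:AC} on $L^2(\mathsf m)$ is $e^{-t\mathcal A}$, with $\mathcal A\ge0$ self-adjoint. The function $v$ is the mild solution of $\partial_tv-\mathcal Av=-f(t,\cdot,v,w)$, whose right-hand side lies in $L^2(0,T;L^2(\mathsf m))$. So $v$ is a strong solution on compact subintervals of $[0,T)$. Comparing its energy identity with It\^o's formula for $Y^2$ gives $\|w\|^2=2\|\mathcal A^{1/2}v\|^2$ for almost every $t$. By (A2) and (A3), $u=v-\int v\dd\mathsf m$ satisfies
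\[
\|\partial_tu-\mathcal Au\|\le C\bigl(\|u\|+\|\mathcal A^{1/2}u\|\bigr).
\]
By the Lions--Malgrange theorem \cite{LiM}, a strong solution of this inequality that vanishes at $t_0$ vanishes on $[t_0,T)$. By continuity, $u(T)=0$.
\end{proof}

\subsection{A dichotomy at small scales}
Below, $C$ may depend on $g,f,\varkappa,T$ but not on the base point. The threshold $r_*\le1/e$ may also depend on a bound for $\|x\|_\infty$. Fix $r_1\le r_*$ with $s+r_1<T$. For $r\le r_1$, splitting according to the size of $\Psi$ gives
\begin{equation}\label{eq:split}
\Phi^2\le\frac{C}{\sqrt{rr_1}}\,\frac Dr+\Rc(r),\qquad
\Rc(r)=C\,\E\bigl[\Psi\,\mathbf 1_{\{\Psi>(rr_1)^{-1/2}\}}|w|^2\bigr],
\end{equation}
where the integrand is evaluated at $(s+r,X_{s+r})$.

The heat semigroup maps $L^{6/5}$ to $L^2$ with norm at most $C\rho^{-1/6}$ at time $\rho$. Hence the Gaussian process $(X_{s+\rho})_{\rho\le r}$ has weak variance at most $Cr^{2/3}$ in $C([0,r];L^6)$. By Gaussian concentration \cite{Bog}, if $r_*$ is small, its norm exceeds $\frac12(rr_1)^{-1/12}$ with probability at most $\exp(-c(rr_1)^{-1/6}r^{-2/3})$. H\"older's inequality and the moment bounds above then give, after decreasing $r_*$,
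\begin{equation}\label{eq:err}
\int_0^r\Rc\dd\rho\le\exp\Bigl(-\frac{c_0}{r_1}\Bigl(\frac{r_1}r\Bigr)^{5/6}\Bigr),\qquad r\le r_1,
\end{equation}
with an absolute constant $c_0>0$. This is the step that limits the argument to cubic growth. By \eqref{eq:dtgen} and \eqref{eq:split}, wherever $H>0$,
\begin{equation}\label{eq:ACode}
\Bigl|\partial_r\log H-\frac Nr\Bigr|\le\frac{N+C}{2r}+\frac\Rc H,\qquad
\partial_rN\ge-\frac{CN}{\sqrt{rr_1}}-\frac{2\Rc}H .
\end{equation}

\begin{lem}\label{lem:dich}
There is $\delta>0$, independent of the base point, with the following property. If $r_1\le r_*$ and $H(r_1/2)\ge e^{-\delta/r_1}$, then, with $\Lambda=C/r_1$,
\[
N(r)\le\Lambda,\qquad H(r)\ge r^\Lambda,\qquad H(r')\le C(r'/r)^\Lambda H(r)\qquad\text{for }0<r\le r'\le r_1/2 .
\]
\end{lem}

\begin{proof}
We choose $\delta<c_0/2$ small, and then $r_*$ small in terms of $\delta$. Consider $r\in[r_1/2,r_1]$. As long as $H\ge e^{-2\delta/r_1}$ on $[r_1/2,r]$, \eqref{eq:err} gives $\int_{r_1/2}^r\Rc/H\le1$, and \eqref{eq:ACode} gives
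\[
\log H(r)\ge-\frac\delta{r_1}-C+\int_{r_1/2}^r\frac N{2\rho}\dd\rho .
\]
So the lower bound on $H$ persists up to $r_1$. Since $H\le C$, there is $r_2\in[r_1/2,r_1]$ with $N(r_2)\le C\delta/r_1$.

Now decrease $r$ from $r_2$. As long as $H>0$ and $\int_r^{r_2}\Rc/H\le1$, Gronwall's lemma and \eqref{eq:ACode} give
\[
N(r)\le\frac{C\delta}{r_1},\qquad\log H(r)\ge-\frac{C\delta}{r_1}\Bigl(1+\log\frac{r_1}r\Bigr).
\]
Here we used $\int_0^{r_1}(\rho r_1)^{-1/2}\dd\rho=2$. Summing \eqref{eq:err} over dyadic intervals, we get
\[
\int_r^{r_2}\frac\Rc H\dd\rho\le\sum_{j\ge0}\exp\Bigl(\frac{C\delta(j+2)-c_02^{5j/6}}{r_1}\Bigr)\le\frac12
\]
if $\delta$ and $r_*$ are small. By continuity, these bounds hold for all $r\in(0,r_2]$. The last claim follows by integrating the first inequality in \eqref{eq:ACode}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:AC}]
Fix $t_0\in(0,T)$. Call $x\in E$ \emph{flat} if, at the base point $(t_0,x)$, $H(r)=O(r^m)$ for every $m$. By Lemma~\ref{lem:dich}, $x$ is flat if and only if $H(r)\le e^{-\delta/(2r)}$ for all small $r$.

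\step{Step 1: No point is flat.}
Suppose that $x$ is flat, and let $y\in E$ satisfy $\|y-x\|_{L^2}^2\le\delta/4$. Put $t=t_0+r$ and $\bar v_r(x)=\int v(t,\cdot)\dd\nu_t^{t_0,x}$. By the Cameron--Martin formula and the bound $e^{-2\lambda_kr}/q_k(r)\le1/r$, the density of $\nu_t^{t_0,y}$ with respect to $\nu_t^{t_0,x}$ has $L^2$ norm at most $e^{\delta/(8r)}$. Hence, for small $r$,
\[
\int|v(t,\cdot)-\bar v_r(x)|\dd\nu_t^{t_0,y}\le e^{\delta/(8r)}e^{-\delta/(4r)}=e^{-\delta/(8r)} .
\]
Since $v$ is bounded, $y$ is flat, and $\bar v_r(y)-\bar v_r(x)\to0$ as $r\to0$. Joining points by finitely many such steps extends this limit to every $y\in E$.

On the other hand, $Y$ is continuous in $L^2(\P^{0,x_0})$. So $\bar v_r\to v(t_0,\cdot)$ almost everywhere along a sequence $r\to0$. Thus $v(t_0,\cdot)$ is almost everywhere constant, and Lemma~\ref{lem:ACbu} contradicts the hypothesis on $g$.

\step{Step 2: A uniform frequency bound along the path.}
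Work under $\P=\P^{0,x_0}$ and fix a sequence $s_j\uparrow t_0$. By martingale convergence, almost surely $\Var(Y_{t_1}\mid\mathcal F_{s_j})\to\Var(Y_{t_1}\mid\mathcal F_{t_0})$ for every rational $t_1\in(t_0,T)$. Fix such a path. It is bounded in $E$.

Since $X_{t_0}$ is not flat, there are rational times $t_1$ arbitrarily close to $t_0$ with $\Var(Y_{t_1}\mid\mathcal F_{t_0})>e^{-\delta/(2(t_1-t_0))}$. For one such $t_1$ and all large $j$, Lemma~\ref{lem:dich} applies at the base point $(s_j,X_{s_j})$ with $r_1=2(t_1-s_j)$. These values of $r_1$ are bounded away from zero, so we may use a single $\Lambda$.

\step{Step 3: Non-vanishing of the gradient.}
At that base point put $r=t_0-s_j$. Fix an integer $m>2\Lambda$ and a number $R>1$. Integrating the lower bound in \eqref{eq:mode} over $[r,Rr]$, and then using \eqref{eq:split} and Lemma~\ref{lem:dich}, we find for large $j$ that
\begin{align*}
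\sum_{|\alpha|>m}\mu_\alpha|a_\alpha|^2(r)&\le R^{-m/2}D(Rr)+2\int_r^{Rr}\rho\,\Phi^2\dd\rho\\
&\le C\Lambda R^\Lambda\bigl(R^{-m/2}+\sqrt{Rr/r_1}\bigr)H(r)+2\int_0^{Rr}\Rc\dd\rho .
\end{align*}
By \eqref{eq:err}, the last integral is $o(r^\Lambda)$, while $r^\Lambda\le H(r)\le D(r)$. Letting $j\to\infty$ and then $R\to\infty$ shows that the left-hand side is $o(D(r))$.

Thus, in $L^2(\nu^{s_j,X_{s_j}}_{t_0})$, the gradient $\nabla v(t_0,\cdot)$ differs by a relative error $o(1)$ from an $\ell^2$-valued polynomial $p_j$ of degree at most $m$. Hypercontractivity \cite{Bog} gives $\|p_j\|_4\le3^{m/2}\|p_j\|_2$, and hence $\|p_j\|_2\le3^m\|p_j\|_1$. By the Cauchy--Schwarz inequality,
\[
\liminf_{j\to\infty}\P\bigl(\nabla v(t_0,X_{t_0})\ne0\mid\mathcal F_{s_j}\bigr)\ge\liminf_{j\to\infty}\frac{\|\nabla v\|_1^2}{\|\nabla v\|_2^2}\ge9^{-m}>0 .
\]
These conditional probabilities converge almost surely to the indicator of the event. Hence $\nabla v(t_0,X_{t_0})\neq0$ almost surely. Since $v(t_0,\cdot)\in W^{1,2}(\nu_{t_0}^{0,x_0})$, the Bouleau--Hirsch criterion \cite[Section~2.1]{Nua} shows that $Y_{t_0}$ has a density under $\P$. Both conclusions pass to the equivalent measure $\Q^{0,x_0}$.
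\end{proof}

\section{Applications}\label{sec:appl}

\subsection{Unique continuation for Kolmogorov equations}
For differences of solutions, the structural condition (A3) is not needed.

\begin{cor}\label{cor:uc}
Let $X$ solve \eqref{eq:OU}. Let $f$ be Borel and satisfy \textup{(A2)}, with $f(\cdot,X,0,0)\in L^2(\mathrm dt\otimes\P)$. Let $u_t$ be the difference of the solutions of \eqref{eq:BSDE} for two terminal conditions satisfying \textup{(A1)}, and suppose $\|u_T\|_2>0$. For $t\in(0,T)$, we have $\|u_t\|_2>0$ and
\[
\P\bigl(|u_t|<\varepsilon\|u_T\|_2\bigr)\le C\,\frac{\|u_T\|_2}{\|u_t\|_2}\exp\Bigl(-c\sqrt{\log(1/\varepsilon)}\Bigr),\qquad0<\varepsilon<1,
\]
where $c,C$ depend only on $L,t,T,n$. In particular, $u_t\neq0$ almost surely.
\end{cor}

\begin{proof}
Both solutions are Markovian. So $u$ solves a BSDE with a linear generator $\gamma_0(t,x)y+\gamma_1(t,x)z$, whose coefficients are Borel and bounded by $L$.

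We use the familiar device of adding a variable. Let $W^0$ be a new independent Brownian coordinate, with $\lambda_0=0$, and put $\mathcal E_t=e^{W^0_t-t/2}$. The martingale integrand of $\widetilde Y=\mathcal Eu$ has a new column $z^0=\mathcal Eu$. Hence $\widetilde Y$ solves a BSDE with generator $\gamma_0z^0+\gamma_1z'$, where $z'$ collects the old columns. This generator satisfies (A2) and (A3). By independence,
\[
(e^t-1)\|u_t\|_2^2\le\Var\widetilde Y_t\le e^t\|u_t\|_2^2,\qquad0<t\le T .
\]
Apply Theorem~\ref{thm:main}(b) with $B=[-\sqrt\varepsilon\|u_T\|_2,\sqrt\varepsilon\|u_T\|_2]$, and note that $\P(\mathcal E_t>\varepsilon^{-1/2})\le\sqrt\varepsilon$.
\end{proof}

For example, let $b$ and $\gamma_0$ be bounded and Borel, with values in $\ell^2$ and $\R$. Consider a mild solution of
\[
\partial_tu+\sum_k\bigl(\tfrac12\partial_k^2u-\lambda_kx_k\partial_ku\bigr)+\langle b,\nabla u\rangle+\gamma_0u=0
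\]
with terminal value in $L^2(\nu_T^{0,x_0})$. If $u(t,\cdot)$ vanishes on a set of positive $\nu_t^{0,x_0}$-measure at a single time $t\in(0,T)$, then the terminal value is zero, and hence so is $u$.

\subsection{A bang-bang principle for controlled evolution equations}
Let $X$ solve \eqref{eq:OU} or \eqref{eq:AC}. A control is a progressively measurable process $\mathsf a$ with values in the unit ball of $\ell^2$. It acts as an added drift through the Girsanov measure $\P^{\mathsf a}$. The cost is $\E^{\mathsf a}g(X_T)$, where $g$ is bounded and Borel.

\begin{cor}
If $g(X_T)$ is not almost surely constant, then the minimizing control is unique up to $\mathrm dt\otimes\P$-null sets. It is a Markov feedback, and it has norm one almost everywhere.
\end{cor}

\begin{proof}
Solve \eqref{eq:BSDE} with $f=-|z|$, which satisfies (A2) and (A3). For every control,
\[
\E^{\mathsf a}g(X_T)=Y_0+\E^{\mathsf a}\int_0^T\bigl(|Z_t|+\langle Z_t,\mathsf a_t\rangle\bigr)\dd t .
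\]
By Theorem~\ref{thm:main} or Theorem~\ref{thm:AC}, $Z\ne0$ almost everywhere. The integrand is nonnegative, and it vanishes exactly when $\mathsf a_t=-\nabla v(t,X_t)/|\nabla v(t,X_t)|$.
\end{proof}

\end{document}
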